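\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corC}{Corollary C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{open}[theorem]{Open Question}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\PIT}{\mathrm{PIT}}
\newcommand{\PITfin}{\mathrm{PIT}_{\mathrm{fin}}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\ov}{\overline}

\title{A zero circuit is its own refutation:\\
a short proof that simulating IPS puts PIT in $\NP$}
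\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Refutations in the Ideal Proof System (IPS) are checked by Polynomial Identity
Testing (PIT). Grochow (2023) showed that this dependence cannot be avoided: if
a Cook--Reckhow system p-simulates IPS on unsatisfiable CNFs, then PIT is in
$\NP$. His proof develops binary arithmetic, remainders and field extensions
inside IPS. We give a short, self-contained proof that needs none of that
development. The gate equations of a circuit are \emph{linear} combinations of
the clauses of our CNF, and the refutation is the circuit itself with a linear
form added at each gate.

Over finite fields we obtain the full theorem, and also an equivalence with the
same field on both sides, which Grochow left open. Over $\Q$ we assume that the
coefficients computed by the circuit have polynomially many bits. The original
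proof needs such a bound too. It asserts one for all circuits, and we show that
without it the algorithm given there accepts nonzero circuits. We do not prove
the rational case for unbounded coefficients.
\end{abstract}

\section{Introduction}\label{sec:intro}

A proof system in the sense of Cook and Reckhow \cite{CR79} comes with a
deterministic polynomial-time verifier. Resolution, Frege and Extended Frege
all have one. The Ideal Proof System, which simulates all three, is not known
to.

\begin{definition}[Grochow \& Pitassi \cite{GP18}]
An \emph{IPS$_\F$ refutation} of $F_1,\dots,F_m\in\F[\ov x]$ is an algebraic
circuit $R(\ov x,y_1,\dots,y_m)$ over $\F$ such that, as polynomials,
\[
R(\ov x,\ov 0)=0 \qquad\text{and}\qquad R(\ov x,F_1,\dots,F_m)=1 .
\]
We call the $y_i$ \emph{placeholders}. A refutation of a CNF is a refutation of
its clause polynomials (Section~\ref{sec:pc}) together with the Boolean axioms
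$x_i^2-x_i$.
\end{definition}

Each of the two conditions is an instance of Polynomial Identity Testing
($\PIT$): given a circuit $C$, decide whether it computes the zero polynomial,
written $C\equiv0$. So if $\PIT\in\NP$, attaching two witnesses to a refutation
makes it deterministically checkable. Grochow \cite{Gro23} took up the converse.

\begin{quotation}
\noindent\textbf{Question:} If some Cook--Reckhow system p-simulates IPS on
CNFs, must $\PIT$ be in $\NP$?
\end{quotation}

His main theorem \cite[Thm.~6.1]{Gro23} says yes: a p-simulation of IPS over
the finite fields of size $\le\poly(q,2^n)$ puts $\PIT$ in $\NP$ for circuits
of bit-size $n$ over $\Q$ or over finite fields of size $\le q$.

The difficulty is to express field arithmetic by clauses in a way that IPS can
undo. Santhanam \& Tzameret \cite{ST21}, and later Elbaz, Govindasamy, Lu \&
Tzameret \cite{EGLT25}, do so in unary, which is efficient only in small
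characteristic. Grochow works in binary. He starts from the IPS correctness
proofs for addition and multiplication circuits of Alekseev, Grigoriev, Hirsch
\& Tzameret \cite{AGHT20}. He adds a circuit for remainders modulo $p$, proves
it correct in IPS through a composition lemma, and supplies further IPS
derivations to pass between CNFs, Boolean circuits, prime fields and extension
fields. We know of no other proof of the theorem. The proof below replaces this
machinery by one telescoping sum.

\subsection{Main results}\label{sec:results}

Everything follows from one reduction.

\begin{thmA}
There is a deterministic polynomial-time algorithm that, given a finite field
$\F$ of characteristic $p$ and a circuit $C$ over $\F$, outputs a CNF
$\varphi_C$ and a circuit $R_C$ over $\F_p$ such that:
\begin{enumerate}
\item if $C\not\equiv0$, then $\varphi_C$ is satisfiable;
\item if $C\equiv0$, then $R_C$ is an IPS$_{\F_p}$ refutation of $\varphi_C$.
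\end{enumerate}
\end{thmA}

Here $p$ is written in binary and the degree of $C$ is unrestricted. Say that a
circuit over $\Q$ has \emph{height} at most $h$ if its constants, and the
coefficients of the polynomials at its gates, have numerators and denominators
of at most $h$ bits.

\begin{thmB}[{cf.\ \cite[Thm.~6.1]{Gro23}}]
Consider IPS as a proof system for unsatisfiable CNFs, measured by bit-size.
\begin{enumerate}
\item If a Cook--Reckhow system p-simulates IPS over the prime fields of size
$\le q$, then $\PIT$ over finite fields of size $\le q$ is in $\NP$. The bound
$q$ may grow with the input.
\item If a Cook--Reckhow system p-simulates IPS over the prime fields of size
$\le 2^{n+1}$, then $\PIT$ is in $\NP$ for circuits over $\Q$ of bit-size $n$
that are promised to have height $\le n$.
\item Conversely, for any field $\F$, if $\PIT_\F\in\NP$ then a Cook--Reckhow
system p-simulates IPS$_\F$.
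\end{enumerate}
\end{thmB}

Part 1 assumes less than the original, which needs IPS over extension fields of
exponential size. This settles the finite-field case of the first open question
in \cite[Sec.~7.2]{Gro23}.

\begin{corC}
For every finite field $\F$, $\PIT_\F\in\NP$ if and only if a Cook--Reckhow
system p-simulates IPS$_\F$ on unsatisfiable CNFs.
\end{corC}

\begin{remark}[The rational case]
By padding, part 2 covers any polynomial bound on the height. No such bound
appears in the statement of \cite[Thm.~6.1]{Gro23}, so if ``bit-size'' there
means only description length, part 2 falls short of that statement. However,
the proof in \cite{Gro23} relies on the claim that bit-size bounds height,
which is false for description length. Section~\ref{sec:Q} gives a
counterexample to the step in question, and shows that the missing case is
equivalent to a statement about $\PIT$ alone.
\end{remark}

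\subsection{Proof technique for the main results}

There are three steps.
\begin{enumerate}
\item Turn $C$ into a circuit $D$ over $\F_p$ that is identically zero if $C$
is, and otherwise takes the value $1$ (Lemma~\ref{lem:one}). Field extensions
occur only here, before IPS enters.
\item Write the gate equations of ``$D=1$'' in bits. Each is a quadratic
congruence modulo $p$. Slack variables turn it into a subset-sum equation over
$\Z$, which we check by a table of full adders (Lemma~\ref{lem:cnf}). No
remainder is ever computed.
\item Add to each gate of $D$ a term that stands for its gate equation
(Section~\ref{sec:main}). When these terms are zero, the circuit computes $D$,
that is, $0$. When they are the gate equations, it computes $1$.
\end{enumerate}

The ingredients have precedents. The overall plan, the gate equations, the use
of an inverse to express $C\neq0$, and the passage to coordinates over $\F_p$
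all appear in \cite{Gro23}. Testing an identity modulo a low-degree polynomial
is the idea of Agrawal \& Biswas \cite{AB03}. Adder encodings of linear
constraints go back at least to Warners \cite{War98}, and linear combinations
of adder relations are used in hardware verification \cite{BARC11}. The
polynomial in step 3 is essentially the annihilator of the gate equations that
Andrews \cite{And25} studies for a different purpose. Our contribution is to
arrange these so that the refutation can be written down at once, with no
intermediate IPS derivations.

\section{Preliminaries}

\subsection{Proof complexity}\label{sec:pc}

A \emph{Cook--Reckhow system} is here a polynomial-time function $\mathcal P$
whose image is the set of unsatisfiable CNFs. A preimage of $\varphi$ is a
\emph{$\mathcal P$-proof} of $\varphi$. As in \cite{Gro23}, simulation refers
only to lengths: $\mathcal P$ \emph{p-simulates} IPS over a collection of
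fields if there is a polynomial $r$ such that every $\varphi$ with a refutation
of bit-size $s$ over one of those fields has a $\mathcal P$-proof of length at
most $r(s+|\varphi|)$.

A clause on $x_1,\dots,x_k$ forbids one assignment $\alpha\in\{0,1\}^k$. Its
\emph{clause polynomial} is
$\delta_\alpha=\prod_{\alpha_i=1}x_i\prod_{\alpha_i=0}(1-x_i)$. Every
multilinear $P\in\Z[x_1,\dots,x_k]$ satisfies
\begin{equation}\label{eq:interp}
P=\sum_{\alpha\in\{0,1\}^k:\;P(\alpha)\neq0}P(\alpha)\,\delta_\alpha ,
\end{equation}
because both sides are multilinear and they agree on $\{0,1\}^k$.

\subsection{Fields and circuits}

A finite field is given as $\F_p[\theta]/(f)$, with $p$ in binary and $f$ monic
and irreducible. Such a description can be validated in polynomial time
\cite{AKS04,GG13}. We use two textbook facts. A finite field has irreducible
polynomials of every positive degree. A nonzero polynomial of degree less than
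$|\K|$ over a field $\K$ is nonzero at some point with coordinates in $\K$.

The \emph{bit-size} of a circuit is the length of its description, including
its constants and its field. Circuits may have product gates of fan-in two,
linear combination gates, and gates that invert a nonzero variable-free
subcircuit. A circuit is \emph{plain} if each variable labels just one source
and every non-source node (a \emph{gate}) has the form $u\circ w$, with
$\circ\in\{+,\times\}$ and $u,w$ distinct nodes. Over a finite field any
circuit can be made plain in polynomial time: evaluate the variable-free gates,
split the linear combinations, merge sources that carry the same variable, and
replace $u\circ u$ by $u\circ(u+0)$. A plain circuit with $d$ nodes has degree
less than $2^d$.

\section{From nonzero polynomials to circuits that take the value 1}

\begin{lemma}\label{lem:one}
Given a circuit $C$ over a finite field $\F$ of characteristic $p$, one can
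construct in polynomial time a circuit $D$ over $\F_p$ such that:
\begin{enumerate}
\item if $C\equiv0$, then $D\equiv0$;
\item if $C\not\equiv0$, then $D$ takes the value $1$ at a point with
coordinates in $\F_p$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof idea]
Evaluate $z\cdot C(\ov x)$ in a large extension of $\F$ and output one
coordinate. To avoid constructing the extension, make its defining polynomial
part of the input of $D$.
\end{proof}

\begin{proof}
Let $C(x_1,\dots,x_k)$ be plain with $d$ nodes, and let $\F=\F_p[\theta]/(f)$
with $\deg f=e$. Take $k+2$ polynomials $X_1,\dots,X_k,Z,H$, each of the form
$\sum_{i<e,\,j<d}z_{ij}\theta^it^j$ with its own new variables $z_{ij}$. As its
variables range over $\F_p$, each ranges over all polynomials in $\F[t]$ of
degree less than $d$. Let $\ov z$ list all these variables, and put
\[
A=\F[\ov z][t]/(t^d-H).
\]
Every element of $A$ is uniquely $\sum_{i<e,\,j<d}a_{ij}\theta^it^j$ with
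\emph{coordinates} $a_{ij}\in\F_p[\ov z]$. Let $D$ compute the coordinate
$a_{00}$ of $Z\cdot C(X_1,\dots,X_k)\in A$. We build $D$ gate by gate. An
operation in $A$ costs $\poly(d,e)$ ring operations on coordinates, by
schoolbook arithmetic and reduction modulo the monic polynomials $t^d-H$ and
$f$.

If $C\equiv0$, then $Z\cdot C(\ov X)=0$, so $D\equiv0$. Otherwise, give the
variables of $H$ values in $\F_p$ that make $t^d-H$ irreducible over $\F$. Then
$\K=\F[t]/(t^d-H)$ is a field with $|\K|\ge2^d>\deg C$, so $C(\ov\xi)\ne0$ for
some $\ov\xi\in\K^k$. Give the other variables the values in $\F_p$ for which
$\ov X=\ov\xi$ and $Z=C(\ov\xi)^{-1}$. This substitution is a ring homomorphism
$A\to\K$ that sends $Z\cdot C(\ov X)$ to $1$, so it gives $D$ the value $1$.
\end{proof}

\section{From quadratic equations to CNFs}

\begin{lemma}\label{lem:cnf}
Given a prime $p$ and the list of terms of a multilinear $Q\in\F_p[\ov b]$ of
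degree at most $2$, one can construct in polynomial time a CNF $\psi_Q$ of
width at most $6$, in $\ov b$ and auxiliary variables, and a linear form
$\Lambda_Q$ over $\F_p$ with one placeholder per clause, such that:
\begin{enumerate}
\item every $0/1$ root of $Q$ extends to a satisfying assignment of $\psi_Q$;
\item substituting the clause polynomials of $\psi_Q$ into $\Lambda_Q$ gives
$Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $Q=\sum_{i=1}^m a_iM_i$ with $m\ge1$, monomials $M_i$, and integers
$0\le a_i<p$. For $m<i\le2m$, let $a_i=p$ and let $M_i$ be a new \emph{slack}
variable. The CNF will check the integer equation
\begin{equation}\label{eq:subset}
\sum_{i=1}^{2m}a_iM_i=pm
\end{equation}
by adding the terms one at a time in binary.

Let $L$ be the number of bits of $pm$, and let $a_{ij}$ be bit $j$ of $a_i$.
For $1\le i\le2m$ and $0\le j<L$, define the integer polynomial
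\[
P_{ij}=s_{i-1,j}+a_{ij}M_i+c_{i,j}-s_{i,j}-2c_{i,j+1}.
\]
The sum bits $s$ and the carries $c$ are new variables, except on the boundary,
where they are constants: $s_{0,j}=c_{i,0}=c_{i,L}=0$, and $s_{2m,j}$ is bit
$j$ of $pm$. Each $P_{ij}$ is multilinear in at most six variables. For each
$0/1$ assignment to those variables at which $P_{ij}$ is a nonzero integer, put
into $\psi_Q$ the clause that forbids it.

(1) At a $0/1$ root of $Q$, the first $m$ terms of \eqref{eq:subset} add up to
$pk$ for some $0\le k\le m$. Set exactly $m-k$ slack variables to $1$, so that
\eqref{eq:subset} holds. Let $s_{i,j}$ be bit $j$ of the $i$-th partial sum,
and let $c_{i,j}$ be the carry into position $j$ in the $i$-th addition. All
partial sums are at most $pm<2^L$, so the boundary values are respected, and
every $P_{ij}$ vanishes.

(2) In the following sum the carries telescope in $j$ and the sum bits
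telescope in $i$:
\[
\sum_{i=1}^{2m}\sum_{j=0}^{L-1}2^jP_{ij}
\;=\;\sum_{i=1}^{2m}a_iM_i-pm\;\equiv\;Q\pmod p .
\]
By \eqref{eq:interp}, each $P_{ij}$ is an explicit integer combination of
clause polynomials of $\psi_Q$. Inserting these combinations on the left and
reducing modulo $p$ gives $\Lambda_Q$.
\end{proof}

\section{Main Theorem}\label{sec:main}

\begin{proof}[Proof of Theorem A]
Take $D$ from Lemma~\ref{lem:one} and make it plain. If a node $v$ of $D$ is a
constant source, let $G_v$ be that constant. For every other node let
$G_v=\sum_{j<\ell}2^jb_{v,j}$, where $\ell$ is the number of bits of $p$ and
the $b_{v,j}$ are new variables. Over $\F_p$, define
\[
E_v=G_v-(G_u\circ G_w)\quad\text{for each gate }v=u\circ w,
\qquad E_*=1-G_{\out},
\]
where $\out$ is the output node. These polynomials have degree at most $2$, and
they are multilinear because $u\neq w$. Let $\varphi_C$ be the conjunction of
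$\psi_{E_*}$ and all the $\psi_{E_v}$, with disjoint auxiliary variables.

Obtain $R_C$ from $D$ as follows. Replace each variable source $v$ by $G_v$.
Replace each gate $v=u\circ w$ by $(u\circ w)+\Lambda_{E_v}$. Finally, add
$\Lambda_{E_*}$ to the output. All of this takes polynomial time.

Suppose $C\not\equiv0$. Evaluate $D$ at a point where it equals $1$, and let
the $b_{v,j}$ be the bits of the value at $v$. Then $E_*$ and all the $E_v$
vanish, so $\varphi_C$ is satisfiable by Lemma~\ref{lem:cnf}(1).

Suppose $C\equiv0$. With the placeholders set to $0$, all the linear forms
vanish, so $R_C$ is a substitution instance of $D\equiv0$ and computes $0$.
With the placeholders set to the clause polynomials, each $\Lambda_E$ becomes
$E$ by Lemma~\ref{lem:cnf}(2). In topological order, each gate $v$ then
computes $(G_u\circ G_w)+E_v=G_v$, and so $R_C$ computes $G_{\out}+E_*=1$. Thus
$R_C$ refutes $\varphi_C$.
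\end{proof}

\begin{proof}[Proof of Theorem B and Corollary C]
(1) Let $\mathcal P$ be the simulating system and $r$ its polynomial. On input
$C$, compute $\varphi_C$ and $R_C$, guess a string $\pi$ of length at most
$r(|R_C|+|\varphi_C|)$, and accept if $\mathcal P(\pi)=\varphi_C$. If
$C\equiv0$, such a $\pi$ exists, because $R_C$ refutes $\varphi_C$ over $\F_p$
and $p\le q$. If $C\not\equiv0$, none exists, because $\varphi_C$ is
satisfiable.\footnote{In the bound on the field size, \cite{Gro23} takes $n$ to
be the bit-size of $C$ in one place and the size of the CNF in another. By
repeating a clause we may assume that $\varphi_C$ is at least as long as the
input circuit, so either reading will do.}

(2) Guess a prime $p$ with $2^n<p\le2^{n+1}$. One exists by Bertrand's
postulate, and primality is decidable in polynomial time \cite{AKS04}. By the
height bound, $p$ divides no denominator and no nonzero numerator of any
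constant or coefficient in $C$. So reducing the constants modulo $p$ gives a
well-defined circuit over $\F_p$, which is identically zero exactly when $C$
is. Apply the algorithm of part 1 to it.

(3) This is the standard argument \cite{GP18,Gro23}. A proof consists of a CNF
$\varphi$ with axioms $\ov F$, a circuit $R$, and $\NP$ witnesses for
$R(\ov x,\ov0)\equiv0$ and $R(\ov x,\ov F)-1\equiv0$. The system outputs
$\varphi$ if the witnesses are valid, and a fixed unsatisfiable CNF otherwise.
Since IPS refutes exactly the unsatisfiable CNFs \cite{GP18}, this is a
Cook--Reckhow system. Its proofs have length polynomial in $|R|+|\varphi|$.

For Corollary C, part 1 uses the simulation only over the prime field of $\F$,
and a refutation over that field is also one over $\F$. Part 3 is the converse.
\end{proof}

\begin{remark}[Other conventions]
The results are unaffected by two common changes in the definition of IPS for
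CNFs. In each case an identity recovers our clause polynomials from the new
axioms, and we substitute it for the placeholders of $R_C$.

To get 3-CNFs, repeatedly split a clause $B\vee B'$ into $B\vee z$ and
$\neg z\vee B'$. If $B,B'$ have polynomials $\kappa,\kappa'$, then
$\kappa\kappa'=\kappa'\cdot\kappa(1-z)+\kappa\cdot z\kappa'$.

To use the single axiom $\Phi=1-\prod_j(1-\kappa_j)$ instead of the clause
polynomials $\kappa_j$, note that
$\kappa_i=\kappa_i\Phi+(\kappa_i-\kappa_i^2)\prod_{j\ne i}(1-\kappa_j)$. Here
$\kappa_i-\kappa_i^2$ has at most six variables and vanishes at all $0/1$
points, so it is a constant-size combination of Boolean axioms.
\end{remark}

\section{Future directions and open questions}

\subsection{Rational circuits of unbounded height?}\label{sec:Q}

Nothing above depends on this subsection, which explains the promise in
Theorem~B(2).

Observation~2.3(2) of \cite{Gro23} bounds the bit-length of all coefficients by
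the logarithm of the syntactic degree, and hence by the size of the circuit.
Lemma~4.1 there states that a nonzero rational circuit of bit-size $s$ and
degree $d$ stays nonzero modulo every prime $p>\max\{2^s,d\}$, and the $\NP$
algorithm guesses such a prime. Both statements fail when bit-size is
description length. For the first, $k$ squarings produce $2^{2^k}$. For the
second, take the Mersenne prime $p=2^{44497}-1$. Square-and-multiply computes
it from the constants $2$ and $-1$ in at most $31$ gates. This circuit has
bit-size far below $44497$ and is nonzero, yet it vanishes modulo $p$.

There are infinitely many such examples. By Hoheisel's theorem \cite{Hoh30},
there is an $\varepsilon>0$ such that $[x,x+x^{1-\varepsilon}]$ contains a
prime for all large $x$. So for all large $k$ there is a prime $p=2^k+a$ with
$0\le a\le2^{(1-\varepsilon)k}$. With $a$ written in binary, $p$ has a circuit
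of bit-size $(1-\varepsilon)k+O(\log^2k)$. Pad this circuit to bit-size $k$.
The algorithm of \cite{Gro23} may then guess $p$, and accept a nonzero circuit.

A random prime would work, but a nondeterministic algorithm must be correct for
every prime it can guess. The next proposition identifies what a repair would
have to prove. Let $\PITfin$ be $\PIT$ over finite fields, with the field as
part of the input.

\begin{proposition}\label{prop:equiv}
The following are equivalent.
\begin{enumerate}
\item[(a)] A Cook--Reckhow system p-simulates IPS over the prime fields of size
$\le2^{|\varphi|}$, where $\varphi$ is the CNF being refuted.
\item[(b)] $\PITfin\in\NP$.
\item[(c)] A Cook--Reckhow system p-simulates IPS over all finite fields.
\end{enumerate}
\end{proposition}

\begin{proof}
The input to $\PITfin$ contains $p$, and we may assume that $\varphi_C$ is at
least as long as the input. So $p\le2^{|\varphi_C|}$, and the algorithm of
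Theorem~B(1) shows that (a) implies (b). The system of Theorem~B(3), with the
field written into each proof, shows that (b) implies (c). Clearly (c) implies
(a).
\end{proof}

The hypothesis of \cite[Thm.~6.1]{Gro23} lies between (a) and (c). Its
conclusion for rational circuits of unbounded height is therefore equivalent to
a positive answer to the first question below, which does not mention proof
systems.

\subsection{Open questions}

\begin{open}
Does $\PITfin\in\NP$ imply $\PIT_\Q\in\NP$?
\end{open}

We know of no proof of this implication. Its conclusion includes certifying
that a variable-free circuit computes the integer $0$, a problem that is
polynomial-time equivalent to $\PIT$ over $\Z$ \cite{ABKM09}.

The rational half of Grochow's same-field question also remains.

\begin{open}
Does Corollary C hold for $\F=\Q$?
\end{open}

Our argument uses positive characteristic to discard the slack terms in
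Lemma~\ref{lem:cnf}, and to keep the values at all gates short.

\end{document}
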